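\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\loc}{{\rm loc}}

\begin{document}

\title[Uniqueness without conditions at infinity]
{Uniqueness without conditions at infinity for quasilinear equations of
Keller--Osserman type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide when Brezis' uniqueness theorem extends to the equation
$-\Delta_pu+|u|^{q-1}u=f$ in $\R^N$, where $q>p-1$, $f\in L^1_\loc$ and nothing
is prescribed at infinity. Existence for this problem goes back to Boccardo,
Gallou\"et and V\'azquez (1993). We prove that uniqueness holds for all $f$
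\emph{if and only if} $p\le2$ and $q\ge1$, and that it holds for all $p$ and $q$
when $f$ is bounded on one side. For $p>2$ and a majorant $M$ of regular growth,
the bound $f\ge-CM(|x|)$ guarantees uniqueness exactly when
$\int^\infty rM(r)^{-(p-2)/p}\,dr=\infty$. For $q<1$ the critical growth is
$|x|^{pq/(1-q)}$. Beyond these thresholds we construct continua of solutions.
\end{abstract}\maketitle

\section{Introduction}

Let $N\ge2$, $p>1$ and $q>p-1$. We are concerned with the equation
\begin{equation}\tag{$P$}
-\Delta_pu+|u|^{q-1}u=f\quad\mbox{in }\R^N,
\end{equation}
where $\Delta_pu={\rm div}\,(|\nabla u|^{p-2}\nabla u)$ and
$f\in L^1_\loc(\R^N)$. No condition is imposed on $u$ as $|x|\to\infty$.

In 1957, Keller \cite{ke} and Osserman \cite{os} found that a superlinear
absorption bounds a solution inside a ball independently of its boundary values.
Brezis \cite{br} used this to show that, for $p=2$, Eq.~($P$) has exactly one
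solution in $L^q_\loc(\R^N)$, whatever the growth of $f$. Indeed, if $u$ and $v$
are two solutions, then Kato's inequality makes $|u-v|$ a subsolution of
$\Delta w=cw^q$. Comparison with barriers that blow up on large spheres gives
$u=v$.

Boccardo, Gallou\"et and V\'azquez \cite{bgv} extended the existence part of
Brezis' theorem to $p>2-1/N$. Bidaut-V\'eron \cite{bv} treated existence in the
framework of local renormalized solutions. The uniqueness part has proved harder
to extend. The best result known to us is due to D'Ambrosio, Farina, Mitidieri
and Serrin \cite{dfms}: if $p<2$ and $q\ge1$, then ($P$) has at most one solution
in $W^{1,p}_\loc\cap L^q_\loc$. To our knowledge the question has remained open
in the two other ranges,
\[ p>2\qquad\mbox{and}\qquad p-1<q<1. \]
The obstacle is visible in the equation for $u-v$. Its diffusion coefficient is
of order $|\nabla v|^{p-2}$ and its absorption coefficient is of order
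$|v|^{q-1}$. The first can be arbitrarily large when $p>2$, and the second can be
arbitrarily small when $q<1$.

We show here that uniqueness fails in both ranges, and we determine how large $f$
must be for this to happen. The failure requires $f$ to be unbounded in
\emph{both} directions. In particular, a nonnegative $f$ admits at most one
solution, however fast it grows.

For uniqueness we compare $u$ with a concave deformation $\psi(v)$ of $v$, which
is adjusted to each dyadic ball. This combines two classical devices: the
comparison with $(1+\varepsilon)v$, used for blow-up solutions since Loewner and
Nirenberg \cite{ln}, and a change of unknown that creates a coercive gradient
term, as in Barles and Murat \cite{bm}. The truncations are those of the $L^1$
theory \cite{b6,dmop}, and the use of high powers of a cut-off follows
\cite{bp,mp}. Our iteration over dyadic balls is in the spirit of the volume
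tests for stochastic completeness \cite{gr,prs}.

\section{Framework and main results}

We write $g(s)=|s|^{q-1}s$, $\A(\xi)=|\xi|^{p-2}\xi$ and
$T_k(s)=\max\{-k,\min\{s,k\}\}$. The ball of radius $R$ about the origin is
$B_R$. If $T_k(u)\in W^{1,p}_\loc$ for all $k>0$, then $\nabla u$ denotes the
function equal to $\nabla T_k(u)$ on $\{|u|<k\}$.

\begin{definition}\label{def}
Let $u$ be measurable, with $|u|^q\in L^1_\loc$ and $T_k(u)\in W^{1,p}_\loc$ for
all $k>0$. Assume that
\begin{equation}\label{tail}
\lim_{n\to\infty}\frac1n\int_{B_R\cap\{n<|u|<2n\}}|\nabla u|^p=0,
\qquad\forall R>0.
\end{equation}
We call $u$ a (local renormalized) \emph{subsolution} of ($P$) if
\begin{equation}\label{ren}
\int\A(\nabla u)\cdot\nabla\big(S(u)\varphi\big)+\int(g(u)-f)S(u)\varphi\le0
\end{equation}
for all $0\le S\in C^1_c(\R)$ and all $0\le\varphi\in W^{1,p}\cap L^\infty$ with
compact support. The reverse inequality defines a \emph{supersolution}. A
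\emph{solution} is both.
\end{definition}

Every distributional subsolution, supersolution or solution in $W^{1,p}_\loc$
with $|u|^q\in L^1_\loc$ is one in this sense. Indeed, (\ref{tail}) is then
obvious, and $S(u)\varphi$ is an admissible test function by mollification.

When $p>2$, we measure growth by a function $M$ such that
\begin{equation}\tag{$M$}
\begin{aligned}
&M:[0,\infty)\to[1,\infty)\ \mbox{is nondecreasing, and}\\
&r^{-2p/(p-2)}M(r)\ \mbox{is nondecreasing on }[1,\infty).
\end{aligned}
\end{equation}
For such a function we set
\[ I(M)=\int_1^\infty\frac{r\,dr}{M(r)^{(p-2)/p}}. \]

Our first result is a comparison principle.

\begin{theorem}\label{teo1}
Let $f\in L^1_\loc(\R^N)$. Assume that one of the following holds, with some
constant $C_1\ge1$:
\begin{itemize}
\item[$(H_1)$] $p\le2$ and $q\ge1$;
\item[$(H_2)$] $q<1$ and $f\ge-C_1(1+|x|)^\theta$, where
$0<\theta<\dfrac{pq}{1-q}$;
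\item[$(H_3)$] $p>2$ and $f\ge-C_1M(|x|)$, where $(M)$ holds and $I(M)=\infty$.
\end{itemize}
If $u$ is a subsolution and $v$ is a supersolution of {\rm($P$)}, then $u\le v$
a.e.\ in $\R^N$. In particular, Eq.~{\rm($P$)} has at most one solution.
\end{theorem}

Case $(H_1)$ is essentially that of \cite{br,dfms}. We include it because our
class of solutions is wider than the one in \cite{dfms}. By changing $u$ into
$-u$, the lower bounds on $f$ may be replaced by the corresponding upper bounds.

The second result shows that the growth conditions are sharp.

\begin{theorem}\label{teo2}
{\rm(i)} Let $p>2$, and let $M$ satisfy $(M)$ and $I(M)<\infty$. Then there is a
continuous $f$ with $|f|\le CM(|x|)$ for which {\rm($P$)} has a continuum of
bounded $C^1$ solutions.

{\rm(ii)} Let $q<1$ and $\theta>pq/(1-q)$. Then there is a measurable $f$ with
$|f|\le C(1+|x|)^\theta$ for which {\rm($P$)} has a continuum of $C^1$ solutions.
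\end{theorem}

Together, the two theorems give

\begin{cor}
{\rm(a)} Eq.~{\rm($P$)} has at most one solution for every $f\in L^1_\loc(\R^N)$
if and only if $p\le2$ and $q\ge1$.

{\rm(b)} If $f\in L^1_\loc(\R^N)$ is bounded from below or from above, then
{\rm($P$)} has at most one solution, for all $p>1$ and $q>p-1$.
\end{cor}

\begin{example}
Let $p>2$ and $b\ge0$. The condition
\[ f(x)\ge-C(1+|x|)^{\frac{2p}{p-2}}\,[\log(e+|x|)]^b \]
guarantees uniqueness if and only if $b\le p/(p-2)$. This threshold depends
neither on $q$ nor on $N$.
\end{example}

\begin{remark}
A stronger absorption does not restore uniqueness when $p>2$. The proof of
Theorem~\ref{teo2}(i) uses only that $g$ is nondecreasing and Lipschitz on
$[0,2]$. So it also applies to $e^u-1$, $\sinh u$ and $\exp(\exp u)-e$.
\end{remark}

\begin{remark}
For $q<1$ we do not decide the borderline value $\theta=pq/(1-q)$.
\end{remark}

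\section{Auxiliary results}

We fix $\delta\in(0,1)$ such that
\[ \sigma:=(1+\delta)(p-1)<q. \]
Let $u$ be as in Definition~\ref{def}. Summing (\ref{tail}) over dyadic values of
$n$, we find
\begin{equation}\label{lin}
\int_{B_R\cap\{|u|<n\}}|\nabla u|^p=O(n)\qquad\mbox{and}\qquad
\frac{|\nabla u|^p}{(1+|u|)^{1+\delta}}\in L^1_\loc.
\end{equation}
Since $|\nabla u|^{p-1}\le|\nabla u|^p(1+|u|)^{-1-\delta}+(1+|u|)^\sigma$, it
follows that $|\nabla u|^{p-1}\in L^1_\loc$.

For $\lambda\ge1$ we put $\Theta_\lambda(t)=\exp(-\lambda t^{-\delta})$ if $t>0$,
and $\Theta_\lambda(t)=0$ if $t\le0$. This is a $C^1$ function with bounded
derivative and with values in $[0,1]$. Moreover,
\begin{equation}\label{theta}
\Theta_\lambda=\Theta_1^\lambda,\qquad
\Theta_\lambda'(t)\ge\lambda\delta(1+t)^{-1-\delta}\Theta_\lambda(t),
\quad\forall t>0.
\end{equation}

Let $\psi\in C^2(\R)$ be concave with $1\le\psi'\le2$, and let
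$\beta=(\psi')^{p-1}$. Given $u$ and $v$, we set
\begin{gather*}
W=u-\psi(v),\qquad Y=1+W,\qquad
\Xi=\A(\nabla u)-\beta(v)\A(\nabla v),\qquad D=\Xi\cdot\nabla W,\\
G=|\beta'(v)|\,|\nabla v|^p,\qquad H=g(u)-\beta(v)g(v)+(\beta(v)-1)f,
\end{gather*}
where $\nabla W=\nabla u-\psi'(v)\nabla v$. Note that
$\beta(v)\A(\nabla v)=\A(\psi'(v)\nabla v)$. With
$\varrho=|\nabla u|+|\psi'(v)\nabla v|$, the standard inequalities for $\A$ read
\[ |\Xi|\le C\varrho^{p-2}|\nabla W|,\qquad D\ge c\varrho^{p-2}|\nabla W|^2. \]
Since $|\nabla W|\le\varrho\le|\nabla W|+4|\nabla v|$, they imply
\begin{equation}\label{flux}
|\Xi|\le
\begin{cases}
CD^{\frac{p-1}p}&\mbox{if }p\le2,\\[2pt]
CD^{\frac{p-1}p}+CD^{\frac12}|\nabla v|^{\frac{p-2}2}&\mbox{if }p>2,
\end{cases}
\end{equation}
where $C$ depends only on $p$.

\begin{lemma}\label{kato}
Let $0\le\zeta\in C^1_c(\R^N)$. Let $v$ be a supersolution of {\rm($P$)}, and let
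$u$ be a subsolution for a datum $f_1$ with $f_1\le f$ on the support of $\zeta$.
Then
\begin{equation}\label{key}
\int\zeta\,\Theta_\lambda'(W)D+\int\zeta\,\Theta_\lambda(W)(G+H)
\le\int\Theta_\lambda(W)\,|\Xi|\,|\nabla\zeta|,
\end{equation}
and all these integrals are finite.
\end{lemma}

\begin{proof}
Take $S_1\in C^1_c(-2,2)$ with $0\le S_1\le1$ and $S_1=1$ on $[-1,1]$. Put
$S_n(s)=S_1(s/n)$, $\eta_n=S_n(u)S_n(v)$ and $\Phi=\zeta\Theta_\lambda(W)$. Let
$\Phi_n$ be defined like $\Phi$, with $T_{2n}(u)$ and $T_{2n}(v)$ in place of $u$
and $v$. Then $\Phi_n\in W^{1,p}\cap L^\infty$ and $\Phi_n\eta_n=\Phi\eta_n$.

We use (\ref{ren}) for $u$ with $S=S_n$ and $\varphi=\Phi_nS_n(v)$. We use the
reverse inequality for $v$ with $S=\beta S_n$ and $\varphi=\Phi_nS_n(u)$. This
gives
\begin{gather*}
\int\A(\nabla u)\cdot\nabla(\Phi\eta_n)+\int(g(u)-f_1)\Phi\eta_n\le0,\\
\int\beta(v)\A(\nabla v)\cdot\nabla(\Phi\eta_n)
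+\int\big[\beta'(v)|\nabla v|^p+\beta(v)(g(v)-f)\big]\Phi\eta_n\ge0.
\end{gather*}
We subtract, recalling that $\beta'\le0$ and $f_1\le f$, and obtain
\[
\int\eta_n\zeta\Theta_\lambda'(W)D+\int\eta_n\Phi(G+H)
\le\int\Theta_\lambda(W)|\Xi||\nabla\zeta|+\int\Phi|\Xi||\nabla\eta_n|.
\]
On the support of $\zeta$, (\ref{lin}) shows that the $L^{p/(p-1)}$ norm of $\Xi$
over $\{|u|,|v|<2n\}$ is $O(n^{1-1/p})$. By (\ref{tail}), the $L^p$ norm of
$\nabla\eta_n$ there is $o(n^{1/p-1})$. So the last integral tends to $0$. The
functions $H$ and $\Xi$ are locally integrable, and $D,G\ge0$. We conclude by
dominated convergence and Fatou's lemma.
\end{proof}

The next lemma is the Keller--Osserman bound for our class of supersolutions.

\begin{lemma}\label{low}
There is $C_0=C_0(N,p,q)\ge1$ with the following property. Let $v$ be a
supersolution of {\rm($P$)}, and let $f\ge-m$ in $B_{R+2}$, where $m\ge1$. Then
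$v\ge-C_0m^{1/q}$ a.e.\ in $B_R$.
\end{lemma}

\begin{proof}
By translation, it suffices to bound $v$ in $B_{1/2}$ when $f\ge-m$ in $B_2$. Let
$\alpha=p/(q-p+1)$, $p'=p/(p-1)$ and $\phi(x)=(1-|x|^{p'})^{-\alpha}$ in $B_1$.
Then
\[ \A(\nabla\phi)=(\alpha p')^{p-1}(1-|x|^{p'})^{-(\alpha+1)(p-1)}\,x. \]
Since $(\alpha+1)(p-1)+1=\alpha q$, we have $\Delta_p\phi\le C\phi^q$. Choose $L$
with $L^{q-p+1}=2C$. Then $z=-(2m)^{1/q}-L\phi$ satisfies
\[ -\Delta_pz+g(z)\le CL^{p-1}\phi^q-\tfrac12(2m+L^q\phi^q)=-m\quad\mbox{in }B_1. \]
For $j\ge m^{1/q}$, put $z_j=\max\{z,-j\}$ in $B_1$ and $z_j=-j$ elsewhere. This
function is constant near $\partial B_1$, and in $B_1$ it is a maximum of two
subsolutions. Hence it is a Lipschitz subsolution in $\R^N$ for the datum $-m$.

We apply Lemma~\ref{kato} with $u=z_j$, $\psi(s)=s$, and $\zeta\in C^1_c(B_2)$
equal to $1$ on $B_1$. We get
\[
\int_{B_1}\Theta_1(z_j-v)\big(g(z_j)-g(v)\big)
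\le C\int_{B_2\cap\{v<-j\}}|\nabla v|^{p-1}.
\]
The right-hand side tends to $0$ as $j\to\infty$. By Fatou's lemma, $v\ge z$
a.e.\ in $B_1$, and the claim follows.
\end{proof}

\begin{lemma}\label{dbl}
Let $u$ be a subsolution and $v$ a supersolution of {\rm($P$)}. Let
$R,\mu,\nu>0$, $\lambda\ge1$ and $X\in L^1(B_{2R}\cap\{W>0\})$. Suppose that,
a.e.\ on $B_{2R}\cap\{W>0\}$, we have $X\ge1$ and
\begin{gather}
H\ge\mu X,\label{c1}\\
t|\Xi|\le\lambda\delta Y^{-1-\delta}D+G+\nu t^pX^{\sigma/q},\qquad\forall t>0.
\label{c2}
\end{gather}
Then, for every $s\ge s_0:=pq/(q-\sigma)$,
\begin{equation}\label{double}
\int_{B_R}\Theta_\lambda(W)\le
C(p,s)\Big(\frac{\nu}{\mu R^p}\Big)^{s/p}\int_{B_{2R}}\Theta_\lambda(W).
\end{equation}
\end{lemma}

\begin{proof}
Take $\zeta\in C^1_c(B_{2R})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_R$ and
$|\nabla\zeta|\le2/R$. We use (\ref{key}) with $\zeta^s$ in place of $\zeta$, and
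we bound its right-hand side by (\ref{c2}) with $t=2s/(R\zeta)$. In view of
(\ref{theta}), the terms containing $D$ and $G$ are absorbed on the left. With
$\Lambda=(2s)^p\nu/(\mu R^p)$, there remains
\begin{equation}\label{abs}
\int\Theta_\lambda(W)\,\zeta^sX\le
\Lambda\int\Theta_\lambda(W)\,\zeta^{s-p}X^{\sigma/q}.
\end{equation}
Put $y=\zeta X^{1/s}$. Since $X\ge1$ and $\sigma/q\le1-p/s$, we have
$\zeta^{s-p}X^{\sigma/q}\le y^{s-p}$. Considering separately $y^p\ge2\Lambda$ and
$y^p<2\Lambda$, we see that
\[ \Lambda y^{s-p}\le\tfrac12y^s+(2\Lambda)^{s/p}. \]
Thus the left-hand side of (\ref{abs}), which is finite, is at most
$2(2\Lambda)^{s/p}\int_{B_{2R}}\Theta_\lambda(W)$. This proves (\ref{double}).
\end{proof}

\section{Proof of Theorem~\ref{teo1}}

We fix $\tau\in(0,1)$ and show that $u\le v+\tau$ a.e.

When $p\le2$, we take $\lambda=1$ and $X=Y^q$. By (\ref{flux}) and Young's
inequality,
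\[ t|\Xi|\le\delta Y^{-1-\delta}D+Ct^pY^\sigma\quad\mbox{on }\{W>0\}. \]
So (\ref{c2}) holds with $\nu=C(p,\delta)$, and only (\ref{c1}) has to be checked.

\subsection*{Case $(H_1)$}
Take $\psi(s)=s+\tau$. On $\{W>0\}$ we have
\[ H=g(u)-g(v)\ge2^{1-q}(W+\tau)^q\ge2^{1-q}\tau^qY^q. \]
Lemma~\ref{dbl} gives $\int_{B_R}\Theta_1(u-v-\tau)\le CR^{N-s}$. We choose $s>N$
and let $R\to\infty$.

\subsection*{Case $(H_2)$}
Here $p<2$. For $R\ge1$ put $m=C_1(3+2R)^\theta$ and $K=C_0m^{1/q}\ge1$. By
Lemma~\ref{low},
\[ v\ge-K\quad\mbox{and}\quad f\ge-K^q\qquad\mbox{a.e.\ in }B_{2R}. \]
Let $\gamma=q-p+1\in(0,1)$, $L=(4/\gamma)^{1/q}$ and $\kappa=q\tau/(9L)$. We take
\[ \psi(s)=(1+\varepsilon)s+\tau,\qquad\varepsilon=\kappa/K. \]
Then $0\le\beta-1\le\varepsilon$, and $d:=(1+\varepsilon)^q-\beta$ satisfies
$\gamma\varepsilon/2\le d\le\varepsilon$. Write $b=(1+\varepsilon)v$ and
$y=W+\tau$, so that $u=b+y$. On $B_{2R}\cap\{W>0\}$ we have $\tau Y\le y\le Y$ and
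\[ H\ge g(b+y)-g(b)+d\,g(v)-\varepsilon K^q. \]
Where $v>LKY$, this yields
\[ H\ge\tfrac12\gamma\varepsilon(LKY)^q-\varepsilon K^q
\ge\varepsilon K^qY^q=\kappa K^{q-1}Y^q. \]
Where $-K\le v\le LKY$, we have $|b|+y\le3LKY$. Since $q<1$,
\[ g(b+y)-g(b)\ge qy(|b|+y)^{q-1}\ge\frac{q\tau}{3L}K^{q-1}Y^q
=3\kappa K^{q-1}Y^q. \]
The other two terms are together at least $-2\varepsilon K^q=-2\kappa K^{q-1}$.
Hence (\ref{c1}) holds with $\mu=\kappa K^{q-1}$, and Lemma~\ref{dbl} gives
\[
\int_{B_R}\Theta_1\big(u-(1+\varepsilon)v-\tau\big)
\le CR^N\big(R^{-p+\theta(1-q)/q}\big)^{s/p},
\]
with $C$ independent of $R$. The exponent $-p+\theta(1-q)/q$ is negative. For $s$
large, the right-hand side therefore tends to $0$ as $R\to\infty$. Since also
$\varepsilon\to0$, Fatou's lemma shows that $u\le v+\tau$.

\subsection*{Case $(H_3)$}
Here $q>1$. We proceed in four steps.

\smallskip
\emph{Step 1. The deformations.}
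For $n\ge0$ put $R_n=2^n$, $m_n=C_1M(4R_n)$ and $K_n=C_0m_n^{1/q}$. By
Lemma~\ref{low},
\begin{equation}\label{bounds}
f\ge-m_n\quad\mbox{and}\quad v\ge-K_n\qquad\mbox{a.e.\ in }B_{2R_n}.
\end{equation}
Let $\varepsilon_n=\kappa/m_n$, where $\kappa\in(0,1)$ is chosen in Step~2. By
$(M)$, the numbers $m_n$ grow at least geometrically. So
$\rho_n:=\sum_{j\ge n}\varepsilon_jK_j$ is finite and tends to $0$. Define $h$ by
\[ h(0)=0,\qquad h'(s)=\frac\delta2\int_s^\infty(1+|t|)^{-1-\delta}\,dt. \]
It is concave, with $0<h'<1$. We take
\[ \psi_n(s)=s+\varepsilon_nh(s)+\tau+\rho_n,\qquad W_n=u-\psi_n(v). \]
By (\ref{bounds}) we have $h(v)\ge-K_n$ in $B_{2R_n}$. Hence
\begin{equation}\label{mono}
W_{n+1}-W_n=(\varepsilon_n-\varepsilon_{n+1})h(v)+\varepsilon_nK_n\ge0
\qquad\mbox{a.e.\ in }B_{2R_n}.
\end{equation}

In Steps 2 and 3 we work on $B_{2R_n}\cap\{W_n>0\}$, with $\psi=\psi_n$, and we
set
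\[ Z=1+|u|+|v|,\qquad X=YZ^{q-1}. \]
Note that $1\le Y\le2Z$, so that $1\le X\le2Z^q$.

\smallskip
\emph{Step 2. Proof of {\rm(\ref{c1})}.}
Let $b=v+\varepsilon_n\max\{h(v),0\}$. If $v\ge0$, then $h(v)\ge vh'(v)$ by
concavity, and so
\[ g(b)\ge(1+\varepsilon_nh'(v))^qg(v)\ge\beta(v)g(v). \]
If $v<0$, then $g(b)=g(v)\ge\beta(v)g(v)$ as well. Since
$\rho_n\ge\varepsilon_nK_n$, we have $\psi_n(v)\ge b+\tau$. It follows that
\[ u-b\ge W_n+\tau\ge\tau Y,\qquad|u|+|b|\ge\max\{\tau,|u|+|v|\}\ge\tau Z/2. \]
Therefore
\[ g(u)-\beta(v)g(v)\ge g(u)-g(b)\ge c(q)(|u|+|b|)^{q-1}(u-b)\ge2\mu X, \]
where $\mu>0$ depends only on $q$ and $\tau$. On the other hand,
\[ (\beta(v)-1)f\ge-(p-1)2^{p-2}\varepsilon_nm_n=-(p-1)2^{p-2}\kappa. \]
We fix $\kappa$ so that $(p-1)2^{p-2}\kappa\le\mu$. Then $H\ge\mu X$.

\smallskip
\emph{Step 3. Proof of {\rm(\ref{c2})}.}
The concavity of $h$ provides
\[ G\ge\tfrac\delta2\,\varepsilon_nZ^{-1-\delta}|\nabla v|^p. \]
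We apply Young's inequality to the two terms in (\ref{flux}). For the first we
use the weights $\frac{p-1}p,\frac1p$, and for the second the weights
$\frac12,\frac{p-2}{2p},\frac1p$. We obtain
\[
t|\Xi|\le\lambda\delta Y^{-1-\delta}D+G+Ct^p\bigg[
\Big(\frac{Y^{1+\delta}}\lambda\Big)^{p-1}
+\Big(\frac{Y^{1+\delta}}\lambda\Big)^{\frac p2}
\Big(\frac{Z^{1+\delta}}{\varepsilon_n}\Big)^{\frac{p-2}2}\bigg].
\]
Recall that $\lambda\ge1$, $\varepsilon_n\le1$ and $Y\le2Z$. So the bracket is at
most $C\lambda^{-p/2}\varepsilon_n^{-(p-2)/2}YZ^{\sigma-1}$. Moreover,
$YZ^{\sigma-1}=XZ^{\sigma-q}\le CX^{\sigma/q}$, because $X\le2Z^q$. Thus
(\ref{c2}) holds for every $\lambda\ge1$, with
\[ \nu=C\lambda^{-p/2}\varepsilon_n^{-(p-2)/2},\qquad C=C(p,q,\delta). \]

\smallskip
\emph{Step 4. Iteration.}
By $(M)$, the function $\omega(r)=r^2M(r)^{-(p-2)/p}$ is nonincreasing on
$[1,\infty)$. Hence $I(M)=\infty$ means that $\sum_n\omega(4R_n)=\infty$. Steps~2
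and~3 give
\[ \frac\nu{\mu R_n^p}=C\big(\lambda\,\omega(4R_n)\big)^{-p/2}, \]
with $C$ independent of $n$ and $\lambda$. We take $s=s_0$ and
$\lambda=\lambda_n:=L/\omega(4R_n)$. Here $L$ is so large that $\lambda_0\ge1$ and
the factor in (\ref{double}) is at most $2^{-N-1}$. Then
\begin{equation}\label{mean}
\frac1{|B_{R_{n+1}}|}\int_{B_{R_{n+1}}}\Theta_1(W_n)^{\lambda_n}
\ge\frac2{|B_{R_n}|}\int_{B_{R_n}}\Theta_1(W_n)^{\lambda_n},\qquad\forall n\ge0.
\end{equation}
Put
\[
\mathcal J_n=\bigg(\frac1{|B_{R_n}|}\int_{B_{R_n}}
\Theta_1(W_n)^{\lambda_n}\bigg)^{1/\lambda_n}\in[0,1].
\]
Since $\lambda_{n+1}\ge\lambda_n$, H\"older's inequality, (\ref{mono}) and
(\ref{mean}) yield $\mathcal J_{n+1}\ge2^{1/\lambda_n}\mathcal J_n$. But
$\sum1/\lambda_n=\infty$ and $\mathcal J_n\le1$. So $\mathcal J_n=0$ for all $n$,
that is, $u\le\psi_n(v)$ a.e.\ in $B_{R_n}$. Letting $n\to\infty$, we get
$u\le v+\tau$. \qed

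\section{Proof of Theorem~\ref{teo2}}

A solution that depends on only one or two variables is also a solution in
$\R^N$, and the bounds on $f$ are preserved. We therefore work on the line in
part (i) and in the plane in part (ii).

\subsection*{Proof of {\rm(i)}}
We choose $u$ bounded but rapidly oscillating, so that the diffusion coefficient
$|u'|^{p-2}$ is large. Fix $\gamma$ with $\frac1{p-1}<\gamma<\frac1{p-2}$, and let
\[ S(t)=\int_0^t|\sin2\pi z|^{\gamma-1}\sin2\pi z\,dz. \]
This function is even and $1$-periodic, with $0\le S\le\frac12$. We have
$\A(S')\in C^1$ and $\int_0^1|S'|^{2-p}<\infty$. Moreover, $S$, $S'$ and
$(\A(S'))'$ vanish at the integers.

Let $k_n$ be the least integer with $k_n\ge M(n)^{1/p}$. Define
\[ u(x)=S(k_nx)\quad\mbox{for }n\le|x|\le n+1,\qquad f=-(\A(u'))'+g(u). \]
Then $u$ and $\A(u')$ are $C^1$, and $f$ is even and continuous, with
$|f(x)|\le CM(|x|)$. Since $M$ is nondecreasing and $I(M)<\infty$,
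\begin{equation}\label{res}
\int_0^\infty x\,|u'|^{2-p}\,dx\le C\sum_{n\ge0}(n+1)M(n)^{-(p-2)/p}<\infty.
\end{equation}

For $t\in(0,1)$, let $(w,y)$ be a maximally extended solution, for $x\ge0$, of
\[
w'=\A^{-1}\big(\A(u')+y\big)-u',\qquad y'=g(u+w)-g(u),\qquad w(0)=t,\quad y(0)=0.
\]
It exists by Peano's theorem. As long as $w>0$, we have $y'\ge0$, hence $y\ge0$
and $w'\ge0$. So $w$ and $y$ are nondecreasing throughout. We shall use
\[ \A^{-1}(a+y)-\A^{-1}(a)\le Cy\,|a|^{\frac{2-p}{p-1}},\qquad a\ne0,\ y\ge0. \]
For $y\le|a|/2$ this is the mean value theorem. For $y>|a|/2$ it follows from the
H\"older continuity of $\A^{-1}$, with exponent $1/(p-1)$.

As long as $w\le1$, we have $y(x)\le Cx\,w(x)$, because $g$ is Lipschitz on
$[0,2]$. Consequently,
\[ w'\le Cx\,|u'|^{2-p}\,w\quad\mbox{a.e.} \]
By (\ref{res}), $w\le C_2t$, where $C_2$ does not depend on $t$. Thus for
$t<1/C_2$ the solution is global and $w<1$.

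The function $v_t=u+w$ satisfies $\A(v_t')=\A(u')+y$. Hence
$-(\A(v_t'))'+g(v_t)=f$ on $[0,\infty)$ and $v_t'(0)=0$. Its even extension is a
bounded $C^1$ solution of ($P$), with $v_t(0)=t$. \qed

\subsection*{Proof of {\rm(ii)}}
Now $p<2$, and $u$ will be a staircase inside a narrow horn. On its plateaus the
absorption coefficient $u^{q-1}$ is small. The steep walls conduct poorly, and
this insulates the horn from the outside. Consecutive plateaus interlock like two
combs, so that the wall between them is long enough to conduct well.

\smallskip
\emph{Step 1. Construction of $u$.}
Fix $\eta\in(0,2-p)$ with $q(p+2\eta)/(1-q)+2\eta\le\theta$, and put
\[
r_n=2^n,\qquad h_n=r_n^{p-1+\eta},\qquad a_n=r_n^{\frac{p+2\eta}{1-q}},\qquad
\ell_n=\big(a_n^{p-1-q}r_n^{-2\eta}\big)^{1/p}.
\]
These are geometric sequences, with $\ell_n\le1$ and $h_n\le r_n$. They satisfy
\begin{equation}\label{par}
\begin{gathered}
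a_n^{p-1}\ell_n^{-p}=a_n^qr_n^{2\eta}\le r_n^\theta,\qquad
r_n\ell_n^{1-p}a_n^{p-2}=\ell_nr_n^{1-p},\\
r_nh_na_n^{q-1}=\frac{\ell_n^pa_n^{2-p}}{r_nh_n}=r_n^{-\eta}.
\end{gathered}
\end{equation}
Choose $n_0$ such that $r_n\ge12$, $h_n\ge4$ and $h_{n+1}\ge h_n+1$ for
$n\ge n_0$.

Let $J\in C^2(\R)$ equal $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, with
$J'(t)=c\,[t(1-t)]^{2/(p-1)}$ on $(0,1)$. Then $J(1-t)=1-J(t)$ and
\begin{equation}\label{J}
|J''|\le C(J')^{2-p},\qquad J'\le CJ^{2-p}.
\end{equation}
Write $J_n(t)=J(t/\ell_n)$ and $I_n=\lfloor h_n/(4\ell_n)\rfloor$. For $n\ge n_0$
set
\begin{gather*}
c_n(x_2)=1-J_n(|x_2|-h_n),\\
b_n(x_2)=\sum_{i=0}^{I_n-1}J_n(x_2-4i\ell_n)\big[1-J_n(x_2-(4i+2)\ell_n)\big],
\end{gather*}
and let $c_{n_0-1}=0$. The function $b_n$ vanishes outside $(0,h_n)$. It equals
$1$ on
\[ \Sigma_n=\bigcup_{i=0}^{I_n-1}\big((4i+1)\ell_n,(4i+2)\ell_n\big), \]
and it vanishes on $\Sigma_n'=\Sigma_n+2\ell_n\subset(0,h_n)$. Both sets have
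measure at least $h_n/8$.

In the strip $\Pi_n=\{r_n\le x_1\le2r_n\}$, $n\ge n_0$, we define
\begin{align*}
\chi&=c_{n-1}+(c_n-c_{n-1})\,J_n(x_1-r_n),\\
U&=a_n+(a_{n+1}-a_n)\big[b_nJ_n(x_1-\tfrac43r_n)+(1-b_n)J_n(x_1-\tfrac53r_n)\big],
\end{align*}
and $u=U\chi$. For $x_1\le r_{n_0}$ we put $u=\chi=0$. Then $u,\chi\in C^2(\R^2)$
and $0\le\chi\le1$.

\smallskip
\emph{Step 2. The datum.}
The strip $\Pi_n$ is covered by rectangles on each of which
\[ u=\alpha_0\pm\big(\alpha_1+\alpha_2\,\phi_1(x_1)\big)\phi_2(x_2),\qquad
0\le\alpha_1,\alpha_2\le a_{n+1}. \]
Here the $\alpha_i$ are constants, and each $\phi_i$ is $1$ or a translate of
$J(\pm\,\cdot/\ell)$, with $\ell\in\{\ell_{n-1},\ell_n\}$. To see this, we
distinguish three regions.
\begin{itemize}
\item For $x_1\le\frac43r_n$, we have $U=a_n$, and $\chi$ equals either
$c_nJ_n(x_1-r_n)$ or $1-(1-c_{n-1})(1-J_n(x_1-r_n))$.
\item For $x_1\ge\frac43r_n$ and $|x_2|\le h_n$, we have $\chi=1$. The bracket in
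$U$ equals either $b_nJ_n(x_1-\frac43r_n)$ or
$1-(1-b_n)(1-J_n(x_1-\frac53r_n))$.
\item For $x_1\ge\frac43r_n$ and $|x_2|\ge h_n$, we have $b_n=0$ and $\chi=c_n$.
\end{itemize}
Since $p<2$, (\ref{J}) gives the following bounds wherever the left-hand side is
defined and nonzero:
\begin{align*}
|\nabla u|^{p-2}|u_{x_1x_1}|&\le(\alpha_2\phi_2)^{p-1}|\phi_1'|^{p-2}|\phi_1''|
\le Ca_n^{p-1}\ell_n^{-p},\\
|\nabla u|^{p-2}|u_{x_2x_2}|&\le(\alpha_1+\alpha_2\phi_1)^{p-1}
|\phi_2'|^{p-2}|\phi_2''|\le Ca_n^{p-1}\ell_n^{-p},\\
|\nabla u|^{p-2}|u_{x_1x_2}|&\le(\alpha_2|\phi_1'|)^{p-1}\phi_2^{p-2}|\phi_2'|
\le Ca_n^{p-1}\ell_n^{-p}.
\end{align*}
The field $\A(\nabla u)$ is continuous, vanishes where $\nabla u=0$, and is $C^1$
elsewhere. Hence it is Lipschitz on $\Pi_n$, with constant
$Ca_n^{p-1}\ell_n^{-p}$. We set $f=-\Delta_pu+g(u)$. Then $u$ solves ($P$), and
$|f|\le C(1+|x|)^\theta$ by (\ref{par}).

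\smallskip
\emph{Step 3. A relative energy.}
Let $\Gamma(s)=|s|^{q+1}/(q+1)$ and
\[ e(\xi,z)=\tfrac1p|\xi+z|^p-\tfrac1p|\xi|^p-\A(\xi)\cdot z. \]
It is standard that $e(\xi,z)$ lies between two positive multiples of
$(|\xi|+|z|)^{p-2}|z|^2$. In particular,
\begin{equation}\label{e}
e(\xi,z)\le C|\xi|^{p-2}|z|^2,\qquad
|z|\le Ce(\xi,z)^{\frac1p}+Ce(\xi,z)^{\frac12}|\xi|^{\frac{2-p}2}.
\end{equation}
Consider the functional, with two nonnegative integrands,
\[
E(w)=\int_{\R^2}e(\nabla u,\nabla w)
+\int_{\R^2}\big[\Gamma(u+w)-\Gamma(u)-g(u)w\big].
\]
We claim that $E(t\chi)\le E_0<\infty$ for all $t\in(0,1]$.

Where $\nabla\chi\ne0$, either $\nabla U=0$, or $U_{x_2}=\chi_{x_1}=0$. Thus
$\nabla U\cdot\nabla\chi=0$, and $|\nabla u|\ge a_n|\nabla\chi|$ in $\Pi_n$. The
set $\Pi_n\cap\{\nabla\chi\ne0\}$ has area at most $Cr_n\ell_n$, and
$|\nabla\chi|\le C/\ell_n$ there. By (\ref{e}) and (\ref{par}),
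\[
\int_{\Pi_n}e(\nabla u,t\nabla\chi)\le Ca_n^{p-2}\int_{\Pi_n}|\nabla\chi|^p
\le Cr_n\ell_n^{1-p}a_n^{p-2}\le Cr_n^{1-p}.
\]
Where $\chi>0$, the second integrand is at most $u^{q-1}\chi^2\le a_n^{q-1}$. So
its integral over $\Pi_n$ is at most $Cr_nh_na_n^{q-1}=Cr_n^{-\eta}$. Summation
over $n$ proves the claim.

Let $w_R$ be the minimizer of $E$ in $t\chi+W^{1,p}_0(B_R)$. It exists and is
unique, by coercivity and strict convexity. Truncation at the levels $0$ and $t$
does not increase $E$, so $0\le w_R\le t$. Since $u$ solves ($P$), the
Euler--Lagrange equation says that $u+w_R$ solves the same equation in $B_R$.
Moreover, $E(w_R)\le E_0$.

\smallskip
\emph{Step 4. The minimizers stay close to $t$ along the horn.}
Write $w=w_R$ and $r=r_n$. Consider the rectangles
\[
Q_n=(r+1,\tfrac43r)\times(-h_n,h_n),\qquad
Q_n'=(\tfrac53r+1,\tfrac83r)\times(-h_n,h_n),
\]
and the interval $T_n=(\frac43r+1,\frac53r)$. The gradient of $u$ vanishes on
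$Q_n$ and $Q_n'$. It also vanishes on $(r+1,\frac53r)\times\Sigma_n'$ and on
$(\frac43r+1,2r)\times\Sigma_n$.

Let $\bar w_n$ be the mean of $w$ over $Q_n$. We pass from $\bar w_n$ to
$\bar w_{n+1}$ through the means of $w$ over the sets
\begin{gather*}
Q_n,\qquad(r+1,\tfrac43r)\times\Sigma_n',\qquad T_n\times\Sigma_n',\qquad
T_n\times\Sigma_n,\\
(\tfrac53r+1,2r)\times\Sigma_n,\qquad Q_n'\cap Q_{n+1},\qquad Q_{n+1}.
\end{gather*}
Each of them has area comparable to $r_nh_n$.

The first, fifth and sixth passages take place inside $Q_n$, $Q_n'$ and
$Q_{n+1}$, respectively. For these we use the $L^1$ Poincar\'e inequality on a
rectangle, whose constant is at most a fixed multiple of the diameter. For the
second and fourth passages we integrate along horizontal segments. In these five
passages $\nabla u=0$, so that $e(\nabla u,\nabla w)=|\nabla w|^p/p$. By
H\"older's inequality, the mean changes by at most
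\[ Cr_n\Big(\frac{E_0}{r_nh_n}\Big)^{1/p}=Cr_n^{-\eta/p}. \]

The third passage is a vertical translation by $2\ell_n$ inside
$T_n\times(0,h_n)$, where $|\nabla u|\le Ca_n/\ell_n$. By (\ref{e}), H\"older's
inequality and (\ref{par}), the mean changes by at most
\[
\frac{C\ell_n}{r_nh_n}\int_{T_n\times(0,h_n)}|\nabla w|
\le C\ell_n\Big(\frac{E_0}{r_nh_n}\Big)^{1/p}
+C\Big(\frac{E_0\,\ell_n^pa_n^{2-p}}{r_nh_n}\Big)^{1/2}\le Cr_n^{-\eta/2}.
\]

Altogether, $|\bar w_{n+1}-\bar w_n|\le C2^{-\eta n/2}$. For large $n$ the
rectangle $Q_n$ lies outside $B_R$, and then $\bar w_n=t$. Hence
\begin{equation}\label{close}
|\bar w_n-t|\le C2^{-\eta n/2},\qquad\forall n\ge n_0,
\end{equation}
with $C$ independent of $R$.

\smallskip
\emph{Step 5. Conclusion.}
On any fixed ball, $u+w_R$ and $\Delta_p(u+w_R)$ are bounded uniformly for large
$R$. A bounded weak solution of $\Delta_pv=F$ with $F$ bounded satisfies an
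interior $C^{1,\alpha}$ estimate in terms of these bounds \cite{db,to}. So, along
a sequence $R\to\infty$, the functions $u+w_R$ converge in $C^1_\loc$ to a
solution $v_t$ of ($P$). By (\ref{close}), the mean of $v_t-u$ over $Q_n$ tends
to $t$ as $n\to\infty$. The solutions $v_t$, $t\in(0,1]$, are therefore pairwise
distinct. \qed

\end{document}
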